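\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{deff}{Definition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\g}{\mathfrak g}
\newcommand{\md}{\mathrm d}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\lin}{\mathrm{lin}}

\title[Killing Lie algebroids and proper holonomy]{Killing Lie algebroids, proper holonomy,\\ and linearization of singular foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

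\begin{document}

\begin{abstract}
Kotov and Strobl showed that the Lie algebroid of a proper Lie groupoid carries a connection and a compatible metric on its base. We prove that neither the algebroid nor its foliation has to come from a Lie groupoid. It suffices that the holonomy groupoid of the induced singular foliation, which is only a topological groupoid, be proper or have a proper enlargement. This hypothesis is strictly weaker, already on a sphere.

\vskip 2mm\noindent
We also show that the exponential map of any compatible metric linearizes the foliation as a module of vector fields. For compact leaves this gives a necessary and sufficient condition for a compatible metric to exist. As applications we extend the linearization theorems of Weinstein--Zung, Reeb and Conn to smooth singular foliations.

\vskip 2mm\noindent
\emph{Keywords:} Lie algebroids, singular Riemannian foliations, holonomy groupoids, averaging, linearization.
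\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\noindent A Lie algebroid $A\to M$ with anchor $\rho$ acts on its base through the module of vector fields $\cF=\rho(\Gamma(A))$. It does not act on $TM$, but every connection $\nabla$ on $A$ provides a substitute, the $A$-connection ${}^\tau\nabla_sY=[\rho(s),Y]+\rho(\nabla_Ys)$. Following Kotov and Strobl \cite{KS}, a triple $(A,\nabla,g)$, with $g$ a Riemannian metric on $M$, is a \emph{Killing Lie algebroid} if
\begin{equation}\label{killing}
{}^\tau\nabla g=0\,.
\end{equation}
Their main existence result \cite[Theorem 1]{KS} provides $\nabla$ and $g$ whenever $A$ integrates to a proper Lie groupoid. It rests on the groupoid metrics of del Hoyo and Fernandes \cite{dHF}. Nahari and Strobl \cite{NS1} later observed that the solvability of Eq.~\eqref{killing} depends on $\cF$ only. Thus it is enough that \emph{some} proper Lie groupoid induce $\cF$, and this is the best general existence theorem known to us.

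\vskip 3mm\noindent The aim of this paper is to dispense with the Lie groupoid. We explain in {\bf Sec.~\ref{sec:mot}} why this is desirable and what the difficulty is. In {\bf Sec.~\ref{sec:hol}} we recall the holonomy groupoid, which Androulidakis and Skandalis \cite{AS} attach to every singular foliation and which in general is neither a manifold nor Hausdorff. Our main result, Theorem \ref{main} in {\bf Sec.~\ref{sec:main}}, states that Eq.~\eqref{killing} can be solved as soon as this groupoid is proper or has a proper enlargement. This contains the results just quoted.

\vskip 3mm\noindent In {\bf Sec.~\ref{sec:lin}} we turn to necessary conditions. By Theorem \ref{lin}, the normal exponential map of any solution $g$ identifies $\cF$ with its linearization along an embedded leaf. For Lie algebroids with compact leaves this leads to a complete answer to the existence question, Theorem \ref{iff}. We do not obtain such a characterization for arbitrary leaves.

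\vskip 3mm\noindent Theorems \ref{main} and \ref{lin} together show that a singular foliation with proper holonomy groupoid is linearizable around each leaf. This extends the theorem of Weinstein and Zung \cite{We,Zu,CS} to singular foliations, a problem posed by Laurent-Gengoux, Louis and Ryvkin \cite[Sec.~3.5]{LLR}. We also obtain a Reeb stability theorem for modules of vector fields, a goal set in \cite{AZ1}, and smooth linearization at every point with compact semisimple isotropy Lie algebra. The earlier results that we know of are formal \cite{Ce,LR}, or start from a Lie algebroid or groupoid \cite{Co,MZ,Za}, or assume linearizability in addition to compact holonomy \cite{AZ2}, or concern leaves already known to form a Riemannian foliation \cite{MR,MSS}.

\vskip 3mm\noindent Examples are collected in {\bf App.~A}. There we give a Lie algebroid over $S^8$ to which Theorem \ref{main} applies although no proper Lie groupoid induces its foliation. We also give a Lie algebroid whose leaves are the orbits of a compact isometry group, but for which Eq.~\eqref{killing} has no solution for any metric. Finally we settle the smooth case of a question from \cite{NS1,NS2}.

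\section{Motivation via gauge theories and foliations}\label{sec:mot}

\noindent Eq.~\eqref{killing} is the condition under which a sigma model with target $(M,g)$ can be gauged along the leaves of $A$. As explained in \cite[Sec.~2]{KS}, the gauging uses the anchor, but neither the bracket of $A$ nor an integration. One would therefore like an existence criterion that refers to the foliation alone.

Manifolds are smooth, Hausdorff and second countable. A \emph{singular foliation} $\cF$ is a locally finitely generated, involutive sheaf of $C^\infty$-modules of vector fields. We write $X\vee Y=X\otimes Y+Y\otimes X$. Let $\cJ$ be the sheaf of sections of $S^2TM$ generated by the $X\vee Y$ with $X\in\cF$ and $Y$ arbitrary.

\begin{deff}
A section $\gamma$ of $S^2TM$ is \emph{compatible} with $\cF$ if $\cL_X\gamma\in\cJ$ for all $X\in\cF$. A Riemannian metric $g$ is compatible if $g^{-1}$ is.
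\end{deff}

\noindent This is the notion of a module singular Riemannian foliation from \cite{NS1}. It can be tested on generators of $\cF$, since $\cL_{fX}\gamma=f\cL_X\gamma-X\vee\gamma(\md f,\cdot)$. Sections of $\cJ$ are compatible by involutivity.

\begin{lemma}[\cite{NS1}]\label{conn}
Let $(A,\rho)$ be a Lie algebroid, or merely an anchored bundle, such that $\cF=\rho(\Gamma(A))$ is a singular foliation. A metric $g$ is compatible with $\cF$ if and only if Eq.~\eqref{killing} holds for some connection on $A$.
\end{lemma}

\begin{proof}
In a local frame with $\rho(s_a)=\rho_a$ and $\nabla s_a=\omega_a^bs_b$, Eq.~\eqref{killing} reads $\cL_{\rho_a}g=\omega_a^b\vee\iota_{\rho_b}g$, that is, $\cL_{\rho_a}g^{-1}=-(\omega_a^b)^\sharp\vee\rho_b$.\footnote{Repeated indices $a,b$ are summed over.} So compatibility is equivalent to the local existence of $\nabla$. The equation is affine in $\nabla$, hence local solutions can be glued by a partition of unity.
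\end{proof}

\noindent For a proper Lie groupoid one finds $g$ by averaging over a Haar system. Without a Lie groupoid there are two obstacles. First, the source fibers of the holonomy groupoid jump in dimension, and the manifolds parametrizing them carry no associative multiplication, so there is no Haar system to start from. Second, $\cJ$ need not be closed in the $C^\infty$-topology, so a limit of nearly compatible tensors need not be compatible. We will replace the Haar system by the stationary measure of a Markov kernel, and construct the coefficients $\omega_a^b$ by a convergent series.

\section{Holonomy of singular foliations}\label{sec:hol}

\noindent This section recalls the constructions of \cite[Secs.~1--3]{AS}, phrased in terms of the local diffeomorphisms carried by bisubmersions. A \emph{symmetry} is a diffeomorphism between open subsets of $M$ which preserves $\cF$. Given local generators $X_1,\dots,X_r$ of $\cF$, let $e_\lambda$ be the time-one flow of $\lambda^aX_a$. Involutivity and a linear ODE give
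\begin{equation}\label{flow}
e_\lambda^*X_a=\Lambda_a^b(\lambda,\cdot)\,X_b\,,
\end{equation}
with $\Lambda$ smooth and invertible and $\Lambda(0,\cdot)=1$. Thus $e_\lambda$ is a symmetry. So is every germ at $x$ of a diffeomorphism of the form $y\mapsto e_{\ell(y)}(y)$ with $\ell$ smooth and $\ell(x)=0$.

\begin{deff}
A smooth family of maps $\varphi_u$ into the domain of the $X_a$ is \emph{leafwise} if
\[
\partial_{u^j}\varphi_u(y)=b^a_j(u,y)\,X_a(\varphi_u(y))
\]
for a smooth matrix $b$. It is \emph{full} if $u$ ranges in an open subset of $\R^r$ and $b$ can be chosen invertible. A \emph{standard family} is a full family of the form $e_\lambda\circ\Phi$, where $\Phi$ is a symmetry.
\end{deff}

\noindent One has $\partial_{\lambda^a}e_\lambda(y)=\int_0^1((e_{\tau\lambda})_*X_a)(e_\lambda(y))\,\md\tau$. By Eq.~\eqref{flow}, the family $e_\lambda\circ\Phi$ is therefore full for small $\lambda$, for any smooth map $\Phi$.

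Two germs of symmetries $\Phi,\Psi$ at $x$ are called equivalent if
\begin{equation}\label{equiv}
\Psi(y)=e_{\ell(y)}(\Phi(y))\qquad\text{for some smooth $\ell$ with }\ell(x)=0\,.
\end{equation}
This is an equivalence relation, independent of the generators chosen near $\Phi(x)$. The classes $[\Phi]_x$ form a topological groupoid $\widehat H\rightrightarrows M$ with source $s=x$ and target $t=\Phi(x)$. It is the groupoid of the atlas of all bisubmersions in \cite{AS}. A standard family is a bisubmersion, so that
\begin{equation}\label{open}
(\lambda,y)\longmapsto[e_\lambda\circ\Phi]_y\quad\text{is continuous and open.}
\end{equation}
The \emph{holonomy groupoid} $H\subset\widehat H$ is generated by the classes of the flows $e_\lambda$. It has connected source fibers, and it is the smallest open subgroupoid containing all units. Its isotropy groups $H_x$ are the \emph{holonomy groups}.

\begin{deff}
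A subgroupoid $\cH\subset\widehat H$ is \emph{proper} if preimages of compact sets under $(s,t)\colon\cH\to M\times M$ are compact.\footnote{Compact subsets of $\widehat H$ are not required to be Hausdorff.} As in \cite{LLR}, $\cF$ is \emph{proper} if $H$ is. We call $\cF$ \emph{weakly proper} if some open subgroupoid $\cH$ with $H\subset\cH\subset\widehat H$ is proper.
\end{deff}

\begin{example}\label{groupoid}
A Lie groupoid $\cG$ inducing $\cF$ is an atlas of bisubmersions \cite{AS}. Its local bisections define a continuous open morphism $\cG\to\widehat H$ over $M$. If $\cG$ is proper, so is its image, and $\cF$ is weakly proper. If $\cG$ is also source-connected, the image is $H$ and $\cF$ is proper.
\end{example}

\noindent The first two parts of the next lemma are a form of the existence of local morphisms between bisubmersions \cite[Sec.~2]{AS}.

\begin{lemma}\label{fam}
Let $\varphi_u$ be a full family with matrix $b$.
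\begin{enumerate}
\item Let $\Phi_w$ be a leafwise family with matrix $b'$, such that $\Phi_{w_0}(y)=\varphi_{\ell(y)}(y)$ near $x$. Then there is a smooth map $m$, defined near $(w_0,x)$, with
\[
\Phi_w(y)=\varphi_{m(w,y)}(y),\qquad m(w_0,\cdot)=\ell,\qquad \partial_wm(w_0,x)=b^{-1}b'\,.
\]
\item If $\Psi(y)=e_{\ell'(y)}(\varphi_{u_0}(y))$ with $\ell'(x)=0$, then $\Psi(y)=\varphi_{\ell(y)}(y)$ near $x$ for a smooth $\ell$ with $\ell(x)=u_0$.
\item Let $\varphi$ be standard, with domain and image in the domain of the $X_a$. Let $\Phi_w(y)=\varphi_{m(w,y)}(y)$ be a family of local diffeomorphisms. Then there are linear maps $c^a(w,y)$, smooth in $(w,y)$, such that for all sections $q$ of $S^2TM$
\[
(\Phi_w^*q)(y)=(\varphi_u^*q)(y)\big|_{u=m(w,y)}+X_a(y)\vee c^a(w,y)\big(q(\Phi_w(y))\big)\,.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take $w_0=0$. For small $w$ solve $\dot u=b(u,y)^{-1}b'(\tau w,y)w$ on $[0,1]$ with $u(0)=\ell(y)$, and put $m(w,y)=u(1)$. The curves $\varphi_{u(\tau)}(y)$ and $\Phi_{\tau w}(y)$ start at the same point and are integral curves of the time-dependent vector field $(b'(\tau w,y)w)^aX_a$. Hence they agree. The formula for $\partial_wm$ is read off from the ODE.

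(2) Apply (1) to the family $e_\lambda\circ\varphi_{u_0}$ and the constant map $u_0$, and substitute $\lambda=\ell'(y)$.

(3) By Eq.~\eqref{flow}, $(D\varphi_u)^{-1}\partial_{u^j}\varphi_u$ is a smooth combination of the $X_a(y)$. The chain rule thus gives $D\Phi_w=D\varphi_u\circ(1+X_a\otimes\beta^a)$ at $u=m(w,y)$, with smooth covectors $\beta^a(w,y)$. Hence $(D\varphi_u)^{-1}=(1+X_a\otimes\beta^a)(D\Phi_w)^{-1}$. Take the symmetric square of this identity and apply it to $q(\Phi_w(y))$.
\end{proof}

\noindent By the splitting theorem \cite[Prop.~1.12]{AS}, \cite[Sec.~1.2]{AZ1}, every $x\in M$ is the origin of a chart $V\times S\subset\R^d\times\R^n$, a product of balls with coordinates $(z,y)$, in which $\cF$ is generated by the $\partial_{z^i}$ and by vector fields $X_1,\dots,X_r$ on $S$ vanishing at $0$. The latter generate a singular foliation $\cF_S$. The germ of the slice $S$ may be prescribed. In such a chart $e_\lambda$ will refer to the $X_a$ on $S$, and $\tau_\zeta$ denotes the translation by $\zeta\in\R^d$.

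\begin{lemma}\label{slice}
Let $\Phi$ be a symmetry fixing $x$, and put $\psi(y)=\pr_S\Phi(0,y)$. Then $\psi$ is a germ of a symmetry of $\cF_S$, and $[\Phi]_x=[\id\times\psi]_x$.
\end{lemma}

\begin{proof}
Since $D_x\Phi$ preserves $\R^d\times0$, the germ $\psi$ is invertible. The family $z\mapsto\pr_S\Phi(z,\cdot)$ is leafwise for $\cF_S$, because $\Phi_*\partial_{z^i}\in\cF$. Lemma \ref{fam}(1) gives $\pr_S\Phi(z,y)=e_{m(z,y)}(\psi(y))$ with $m(0,\cdot)=0$. So $\Phi$ and $\id\times\psi$ are related as in Eq.~\eqref{equiv}, for the generators $\partial_{z^i},X_a$. In particular $\id\times\psi$ is a symmetry, and hence so is $\psi$.
\end{proof}

\section{Lie algebroids with proper holonomy}\label{sec:main}

\begin{theorem}\label{main}
Every weakly proper singular foliation admits a compatible metric $g$. Consequently, every Lie algebroid $A$ with weakly proper foliation, integrable or not, admits $\nabla$ and $g$ such that $(A,\nabla,g)$ is a Killing Lie algebroid. The same holds for anchored bundles inducing such a foliation.
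\end{theorem}

\noindent By Example \ref{groupoid} this contains \cite[Theorem 1]{KS}, and by Example \ref{S8} its hypothesis is strictly weaker. The theorem will follow from Proposition \ref{av}, which is local, and the gluing Lemma \ref{glue}. We begin with an estimate of a type that goes back to Doeblin and Fortet \cite{DF}.

\begin{lemma}\label{LY}
Let $L$ be a linear operator on a vector space with norms $\|\cdot\|_0\le\|\cdot\|_1\le\cdots$. Suppose that for all $k,l\geq0$
\[
\|L^lq\|_k\le A_k\,\epsilon^l\|q\|_k+B_{k,l}\|q\|_{k-1}\,,
\]
where the last term is absent for $k=0$. Then for every $\epsilon'>\epsilon$ there are constants $C_k$ such that $\|L^l\|_k\le C_k(\epsilon')^l$ for all $l$.
\end{lemma}

\begin{proof}
After rescaling $L$ we have $\epsilon<\epsilon'=1$. The case $k=0$ is clear. Given $C_{k-1}$, choose $l_0\ge1$ with $A_k\epsilon^{l_0}\le\frac12$. Then $\|L^{l+l_0}\|_k\le\frac12\|L^l\|_k+B_{k,l_0}C_{k-1}$, so $\|L^l\|_k$ is bounded in $l$.
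\end{proof}

\noindent Fix $x$ and a splitting chart, with $r\ge1$ (zero generators are allowed). Let $G$ be a \emph{compact open} subgroup of the isotropy group $\widehat H_x$, and abbreviate $[\psi]=[\id\times\psi]_x$. Choose an open ball $D\subset\R^r$ around $0$ such that $e_\lambda$ is full near $\overline D\times\{0\}$. For $[\psi]\in G$, the set $\{[e_\lambda\circ\psi]:\lambda\in D\}$ is open by \eqref{open}. Moreover $[e_\lambda\circ\psi]\in G$ for all $\lambda\in\overline D$, by connectedness. By Lemma \ref{slice} these open sets cover $G$. Choose a finite subcover, given by $\psi_1=\id,\psi_2,\dots,\psi_I$, and put
\[
K=\{1,\dots,I\}\times\overline D,\qquad K^\circ=\{1,\dots,I\}\times D,\qquad \varphi_{(i,\lambda)}=e_\lambda\circ\psi_i\,.
\]
Every element of $G$ is then of the form $[\varphi_u]$ with $u\in K^\circ$. For $u_*=(1,0)$ we have $\varphi_{u_*}=\id$.

\begin{proposition}\label{av}
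There is an open neighborhood $\Omega\subset S$ of $0$ with $\varphi_v(\Omega)\subset\Omega$ for all $v\in K$, carrying a smooth positive definite section $\gamma$ of $S^2T\Omega$ and a smooth function $f$, such that
\begin{equation}\label{inv}
(\varphi_v^*\gamma)(y)=\gamma(y)+X_a(y)\vee c^a(v,y)\,,\qquad f\circ\varphi_v=f\,,
\end{equation}
with $c^a$ smooth on $K\times\Omega$. Moreover $f(0)=0$ and $f(y)\ge\delta|y|^2$ for some $\delta>0$. The tensor $\gamma$ is compatible with $\cF_S$.
\end{proposition}

\begin{proof}
\emph{Step 1: local multiplications.} Let $u_0,v_0\in K$, and choose $u_1\in K^\circ$ with $[\varphi_{u_0}\varphi_{v_0}]=[\varphi_{u_1}]$. The family $(u,v)\mapsto\varphi_u\varphi_v$ is leafwise by Eq.~\eqref{flow}, and the $u$-block of its matrix is invertible. Restrict Eq.~\eqref{equiv} to $z=0$ and apply Lemma \ref{fam}(2) and (1). This gives a smooth $K^\circ$-valued map $m$ near $(u_0,v_0,0)$ with $m(u_0,v_0,0)=u_1$ and
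\begin{equation}\label{mult}
\varphi_u(\varphi_v(y))=\varphi_{m(u,v,y)}(y)\,,
\end{equation}
such that $(u,v,y)\mapsto(m,v,y)$ is a diffeomorphism onto its image. With each such $m$ we choose a bump function $\vartheta(u,v)\ge0$, positive at $(u_0,v_0)$, such that $m$ is defined near $\operatorname{supp}\vartheta\times\{0\}$.

Since $G$ is a group, for every $v_0\in K$ we may in particular choose $u_0\in K^\circ$ so that $u_1=u_*$ is admissible. By the implicit function theorem, for all $v$ near $v_0$ there is then a point $u$ with
\begin{equation}\label{hit}
u\in K^\circ,\qquad\vartheta(u,v)>0,\qquad m(u,v,0)=u_*\,.
\end{equation}
Finitely many such pairs $(m_\alpha,\vartheta_\alpha)$ achieve \eqref{hit} for every $v\in K$. Add finitely many further pairs to make $\sum\vartheta_\alpha$ positive on $K\times K$, and normalize so that $\sum\vartheta_\alpha=1$ there.

Let $B_0\subset S$ be a ball around $0$, so small that all these maps are defined for $y$ near $\overline B_0$. Choose a ball $B\subset B_0$ around $0$ such that $\Omega=\bigcup_{v\in K}\varphi_v(B)$ is relatively compact in $B_0$. Eq.~\eqref{mult} shows that $\varphi_u(\Omega)\subset\Omega$ for all $u\in K$.

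\vskip 2mm\noindent\emph{Step 2: a Markov kernel.} As in the convolution algebra of \cite{AS}, we push densities forward by the $m_\alpha$. Let $a(u,v,y)$ be smooth, scalar or matrix-valued, and flat along $u\in\partial K$. Define $m_!a$ by requiring, for all test functions $\phi$,
\[
\int_K(m_!a)(u',v,y)\,\phi(u')\,\md u'=\sum_\alpha\int_K\vartheta_\alpha(u,v)\,a(u,v,y)\,\phi(m_\alpha(u,v,y))\,\md u\,.
\]
By the change of variables formula, $m_!a$ is smooth, vanishes for $u'$ near $\partial K$, and satisfies $\int|m_!a|\,\md u'\le\int|a|\,\md u$. If $a$ has bounded derivatives for $y\in\Omega$, so does $m_!a$.

Fix a smooth probability density $\mu(u)$, positive on $K^\circ$ and flat along $\partial K$, and put $p=m_!\mu$. Then $p\ge0$ and $\int p(u,v,y)\,\md u=1$. By \eqref{hit}, $p(u_*,v,0)>0$ for all $v\in K$. After shrinking $B_0$, and $\Omega$ with it, we therefore have Doeblin's condition
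\[
p(u,v,y)\ge\kappa\,p_0(u)\,,
\]
for some $0<\kappa<1$ and a smooth probability density $p_0$ supported near $u_*$.

For a finite-dimensional Euclidean space $W$, let $\cE(W)$ and $\cE'(W)$ be the Fr\'echet spaces of smooth $W$-valued functions with bounded derivatives on $\Omega$ and on $K\times\Omega$, respectively. We denote the $C^k$-norms by $\|\cdot\|_k$ and call an operator \emph{bounded} if it is bounded for each of them. On every $\cE'(W)$ define
\[
(P\theta)(v,y)=\int p(u,v,y)\theta(u,y)\,\md u,\qquad (P_0\theta)(v,y)=\int p_0(u)\theta(u,y)\,\md u\,,
\]
and $P_1=P-\kappa P_0$. The power $P_1^l$, $l\geq1$, has a smooth non-negative kernel of mass $(1-\kappa)^l$. By the Leibniz rule, Lemma \ref{LY} applies to $P_1$ with $\epsilon=1-\kappa$. Thus $\|P_1^l\|_k\le C_k\sigma^l$, where $\sigma=1-\kappa/2$ does not depend on $k$. Hence
\[
P_\infty=\kappa P_0\sum_{l\ge0}P_1^l
\]
is bounded. It preserves positivity, its values are independent of $v$, and it fixes every function independent of $v$. So $P_\infty^2=PP_\infty=P_\infty$ and $P_\infty P_0=P_0$. Also $P_\infty P=\kappa P_0+P_\infty P_1=P_\infty$. Put $Q=P-P_\infty$. Since $1-P_\infty$ commutes with $P$ and $(1-P_\infty)P=(1-P_\infty)P_1$, induction gives, with new constants,
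\begin{equation}\label{Q}
Q^l=P^l-P_\infty=(1-P_\infty)P_1^l\,,\qquad\|Q^l\|_k\le C_k\sigma^l\qquad(l\ge1)\,.
\end{equation}

\vskip 2mm\noindent\emph{Step 3: averaging modulo $\cJ$.} Let $W=S^2\R^n$, and write $\cE=\cE(W)$, $\cE'=\cE'(W)$. Define bounded operators $\Delta\colon\cE\to\cE'$, $h\colon\cE'\to\cE$ and $\iota\colon\cE'((\R^n)^r)\to\cE'$ by
\[
(\Delta q)(v,y)=(\varphi_v^*q)(y),\qquad h\theta=\int\mu(u)\theta(u,\cdot)\,\md u,\qquad(\iota c)(v,y)=X_a(y)\vee c^a(v,y)\,.
\]
For operators $\cE\to\cE'$ write $L\approx L'$ if $L-L'=\iota C$ for a bounded operator $C$. This relation is preserved by composition with bounded operators on the right. It is also preserved by composition with $P$, $Q$ or $\Delta h$ on the left. Indeed, $P\iota=\iota P$ and $Q\iota=\iota Q$, while $\Delta h\iota=\iota C'$ with $C'$ bounded, because $\varphi_v^*X_a$ is a combination of the $X_b$ with coefficients smooth in $(v,y)$.

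Now
\[
(\Delta h\Delta q)(v,y)=\sum_\alpha\int\vartheta_\alpha(u,v)\,\mu(u)\,\big((\varphi_u\varphi_v)^*q\big)(y)\,\md u\,.
\]
By Eq.~\eqref{mult} and Lemma \ref{fam}(3), the last factor equals
\[
(\Delta q)(m_\alpha(u,v,y),y)+X_a(y)\vee c^a_\alpha(u,v,y)\big(q(\varphi_u\varphi_v(y))\big)\,.
\]
Hence $\Delta h\Delta\approx P\Delta$, and by induction $(\Delta h)^j\Delta\approx P^j\Delta$. The operators $T_j=hP^{j-1}\Delta$ on $\cE$ therefore satisfy
\begin{equation}\label{T}
\Delta T_j\approx(\Delta h)^j\Delta\approx P^j\Delta\,.
\end{equation}
We cannot simply let $j\to\infty$ here, because we have no control of the coefficients hidden in $\approx$. Instead we correct one $T_j$, using the square root formula that turns an almost idempotent element of a Banach algebra into an idempotent.

\vskip 2mm\noindent\emph{Step 4: the error term.} For $j\ge2$ put $R=T_{2j}-T_j$. It has the form
\[
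(Rq)(y)=\int R_1(u,y)\,q(\varphi_u(y))\,\md u\,.
\]
Here the $\mathrm{End}(W)$-valued function $R_1$ is the product of $S^2(D\varphi_u(y))^{-1}$ with the smooth scalar kernel of $h(P^{2j-1}-P^{j-1})=h(Q^{2j-1}-Q^{j-1})$. It vanishes for $u$ near $\partial K$. By Eq.~\eqref{Q} with $k=0$, we can fix $j$ so large that
\[
\sigma^j\le\tfrac18\,,\qquad\sup_{y\in\Omega}\int|R_1(u,y)|\,\md u\le\tfrac1{10}\,,
\]
where $|\cdot|$ is the operator norm.

All powers of $R$ can be expressed by the \emph{same} family $\varphi_u$. Indeed, Eq.~\eqref{mult} gives $(R^lq)(y)=\int R_l(u,y)\,q(\varphi_u(y))\,\md u$, where recursively
\[
R_{l+1}(u',y)=\int(m_!a_l)(u',v,y)\,\md v\,,\qquad a_l(u,v,y)=R_1(v,y)\,R_l(u,\varphi_v(y))\,.
\]
Each $R_l$ has bounded derivatives, and $\int|R_l|\,\md u\le10^{-l}$. Differentiate $R^lq$ exactly $k$ times. The terms containing $k$-th derivatives of $q$ involve only the undifferentiated kernel $R_l$ and first derivatives of $\varphi_u$. They are therefore bounded by $A_k10^{-l}\|q\|_k$, with $A_k$ independent of $l$. All other terms are bounded by $B_{k,l}\|q\|_{k-1}$. Lemma \ref{LY} gives the first of the estimates
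\begin{equation}\label{small}
\|R^l\|_k\le C_k5^{-l}\,,\qquad\|Z^l\|_k\le C_k5^{-l}\,,\qquad\text{where } Z=E^2-E,\quad E=Q^j\,.
\end{equation}
The second holds on each of the spaces $\cE'(\cdot)$. It follows from $\|E^l\|_k\le C_k8^{-l}$ and the binomial formula, since $\frac18+\frac1{64}<\frac15$.

\vskip 2mm\noindent\emph{Step 5: the correction.} By Eqs.~\eqref{Q} and \eqref{T}, $\Delta R=Z\Delta+\iota C$ for some bounded $C$. Since $Z\iota=\iota Z$, we get
\begin{equation}\label{power}
\Delta R^l=Z^l\Delta+\iota\sum_{i=0}^{l-1}Z^iCR^{l-1-i}\,.
\end{equation}
By Eq.~\eqref{small}, the last sum is $O(l\,5^{-l})$ in every operator norm $\|\cdot\|_k$. The power series $F(t)=\frac12(1-\sqrt{1+4t})=\sum_{l\ge1}F_lt^l$ has $|F_l|\le4^l$ and satisfies $F(t^2-t)=t$. So $F(R)$ is a bounded operator, and $F(Z)=E$, the double series in $E$ being absolutely convergent. Multiply Eq.~\eqref{power} by $F_l$ and sum over $l$. The series to the right of $\iota$ converges in every norm, so $\Delta F(R)\approx E\Delta$. For $\Pi=T_j-F(R)$ we conclude that
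\[
\Delta\Pi\approx(P^j-E)\Delta=P_\infty\Delta\,.
\]

Given $q\in\cE$, let $\bar q=P_\infty\Delta q$. It is independent of $v$, and we regard it as an element of $\cE$. We have shown that $\varphi_v^*\Pi q=\bar q+X_a\vee\tilde c^{\,a}(v,\cdot)$ with $\tilde c^{\,a}$ smooth. At $v=u_*$ this says $\bar q=\Pi q-X_a\vee\tilde c^{\,a}(u_*,\cdot)$. Applying $\varphi_v^*$ to the latter equation yields
\[
\varphi_v^*\bar q=\bar q+X_a\vee c^a(v,\cdot)
\]
with $c^a$ smooth on $K\times\Omega$.

Take $q=\sum_i\partial_{y^i}\otimes\partial_{y^i}$ and $\gamma=\bar q$. The tensors $\varphi_u^*q$ are uniformly positive definite, and $P_\infty$ preserves positivity and constants, so $\gamma$ is positive definite. Differentiating the first equation in \eqref{inv} with respect to $\lambda^b$ at $v=u_*$ gives $\cL_{X_b}\gamma\in\cJ$.

Steps 3--5 apply equally to functions, with $W=\R$ and $\iota=0$. For $q(y)=|y|^2$ they give a function $f=\bar q$ with $f\circ\varphi_v=f$. Since $\varphi_u(0)=0$ and $|\varphi_u(y)|^2\ge\delta|y|^2$ on $K\times\Omega$ for some $\delta>0$, the remaining claims follow.
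\end{proof}

\begin{lemma}\label{glue}
Suppose that every $x\in M$ has an open neighborhood $U_x$ with a compatible metric $g_x$, and that there is a smooth function $\chi_x\ge0$ on $M$, constant on the leaves, with $\chi_x(x)>0$ and support in $U_x$. Then $M$ carries a compatible metric.
\end{lemma}

\begin{proof}
Choose $x_1,x_2,\dots$ such that the sets $\{\chi_{x_i}>0\}$ cover $M$. Let $\beta\colon\R\to[0,1]$ be smooth with $\beta(0)=1$ and $\beta=0$ on $[1,\infty)$. The functions $\chi'_i=\chi_{x_i}\prod_{j<i}\beta(i\chi_{x_j})$ are constant on the leaves. They form a locally finite family, because $\chi_i'$ vanishes wherever $\chi_{x_j}>1/i$ for some $j<i$. At any point, the first $i$ with $\chi_{x_i}>0$ has $\chi'_i>0$. Hence $\sum_i\chi'_i\,g_{x_i}^{-1}$ is positive definite and compatible.
\end{proof}

\begin{proof}[Proof (of Theorem \ref{main})]
Let $\cH\supset H$ be a proper open subgroupoid. As $M\times M$ is locally compact and Hausdorff, $(s,t)\colon\cH\to M\times M$ is a closed map. Let $\cP$ be the pseudogroup of those symmetries all of whose germs have their class in $\cH$. Since $\cH$ is open, each of its arrows is represented in $\cP$.

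Fix $x$ and apply Proposition \ref{av} to the isotropy group $G=\cH_x$. On $V\times\Omega$ put $\gamma_x=\sum_i\partial_{z^i}\otimes\partial_{z^i}+\gamma$ and $f_x(z,y)=f(y)$. The tensor $\gamma_x$ is positive definite and compatible. The maps $\tau_\zeta\times\varphi_u$ form finitely many standard families of $\cF$. By \eqref{open},
\[
\cU=\big\{[\tau_\zeta\times\varphi_u]_{(z,y)}\;:\;z,\,z+\zeta\in V,\ u\in K^\circ,\ y\in\Omega\big\}
\]
is open, and it contains $G$. So the closed set $(s,t)(\cH\setminus\cU)$ misses $(x,x)$. Hence there is a product of balls $O=V'\times B'\subset V\times\Omega$ around $x$ such that every arrow of $\cH$ with both ends in $O$ lies in $\cU$.

Let $\Phi\in\cP$ have domain and image in $O$. By Lemma \ref{fam}(2), $\Phi$ is locally obtained from $\tau_\zeta\times\varphi_u$ by substituting smooth functions of $(z,y)$ for $\zeta$ and $u$. Lemma \ref{fam}(3) and Eq.~\eqref{inv} then give
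\begin{equation}\label{Pinv}
\Phi^*\gamma_x-\gamma_x\in\cJ\,,\qquad f_x\circ\Phi=f_x\,.
\end{equation}

Let $U_x$ be the union of the $\cH$-orbits meeting $O$. It is the union of the domains of all $\Phi\in\cP$ with image in $O$. By Eq.~\eqref{Pinv}, the functions $f_x\circ\Phi$ glue to a smooth $\cH$-invariant function $\hat f$ on $U_x$. The compatible tensors $\Phi^*\gamma_x$ agree modulo $\cJ$ on overlaps. Combine them by any partition of unity. The result is positive definite and locally differs from one of them by a section of $\cJ$. Its inverse is therefore a compatible metric on $U_x$.

For small $\epsilon>0$ the set $C=\{(0,y):y\in B',\ f(y)\le\epsilon\}$ is compact. Each $V'\times\{y\}$ lies in a leaf, so $\{\hat f\le\epsilon\}$ is the union of the $\cH$-orbits meeting $C$. This set is closed in $M$, being the projection of the closed subset $(s,t)(\cH)\cap(C\times M)$ along the compact factor $C$. Thus $\chi_x=\beta(\hat f/\epsilon)$, with $\beta$ as in the previous proof, extends smoothly by zero to $M$ and has support in $U_x$. Lemmas \ref{glue} and \ref{conn} complete the proof.
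\end{proof}

\section{Lie algebroids near a leaf}\label{sec:lin}

\noindent Let $L$ be an embedded leaf and $N=TM|_L/TL$. The flow of $X\in\cF$ induces a linear flow on $N$, with generator $X^{\lin}$. These vector fields generate a singular foliation $\cF^{\lin}$ on $N$. One calls $\cF$ \emph{linearizable around $L$} if a diffeomorphism between neighborhoods of $L$ in $N$ and in $M$, equal to the identity on $L$, carries $\cF^{\lin}$ to $\cF$; cf.~\cite{AZ2}.

By Eq.~\eqref{equiv}, the normal derivative of a symmetry depends only on its class. This gives a continuous homomorphism $H_x\to GL(N_x)$, whose image is the \emph{linear holonomy group}.

\begin{theorem}\label{lin}
Let $g$ be compatible with $\cF$ and let $L$ be an embedded leaf. Then the flows of the $X^{\lin}$ preserve the fiber metric of $N\cong TL^\perp$, and the normal exponential map linearizes $\cF$ around $L$.
\end{theorem}

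\noindent Linearizing by an exponential map is the strategy of \cite{dHF}, and the Hamiltonian form of compatibility used below is due to \cite{NS1}. For a Riemannian foliation in the sense of Molino, the $X^{\lin}$ are known to be tangent to the leaves \cite{Mo,MR}, but in general they do not span them.

\begin{proof}
Take generators $X_a$ near $x\in L$ and put $J_a(\xi)=\langle\xi,X_a\rangle$ on $T^*M$. The Hamiltonian vector field of $J_a$ is the cotangent lift $\widetilde X_a$. The derivative of $J_a$ along the geodesic flow $\phi_\tau$ is $-\frac12(\cL_{X_a}g^{-1})(\xi,\xi)$. By compatibility this is a combination of the $J_b$ with smooth coefficients. Solving the resulting linear ODE, we obtain on a neighborhood of $0_x$ in $T^*M$
\[
J_a\circ\phi_1=\Theta_a^b\,J_b\,,
\]
with $\Theta$ smooth and invertible. The map $\phi_1$ is symplectic, and all $J_b$ vanish on the conormal bundle $N^*$. Passing to Hamiltonian vector fields therefore gives
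\begin{equation}\label{ham}
\phi_1^*\widetilde X_a=\Theta_a^b\,\widetilde X_b\qquad\text{at the points of }N^*.
\end{equation}

The flow of $\widetilde X_b$ preserves $N^*$, where it is dual to the flow of $X_b^{\lin}$. It is fiberwise isometric there, since $(\cL_{X_b}g^{-1})(\xi,\xi)=0$ for $\xi\in N^*$. So the metric isomorphism $N^*\cong N$ carries $\widetilde X_b$ to $X_b^{\lin}$. It also carries $\pr_M\circ\phi_1|_{N^*}$ to the normal exponential map $\exp$. Applying the differential of $\pr_M\circ\phi_1$ to Eq.~\eqref{ham}, we find $\exp^*X_a=\Theta_a^b\,X_b^{\lin}$ near $0_x$. Since $\Theta$ is invertible and $x\in L$ was arbitrary, $\exp^*\cF=\cF^{\lin}$ on a tubular neighborhood of $L$.
\end{proof}

\noindent From now on we also use the longitudinal smoothness theorem of Debord \cite{De}, in combination with \cite{AZ1}. It says that every source fiber $s^{-1}(x)$ of $H$ is a connected Hausdorff manifold and a principal $H_x$-bundle over the leaf. Here $H_x$ is a second countable Lie group, whose Lie algebra is the isotropy Lie algebra $\g_x=\{X\in\cF:X(x)=0\}/I_x\cF$, with $I_x$ the ideal of functions vanishing at $x$.

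\begin{lemma}\label{reeb}
The union $M'$ of the compact leaves with compact holonomy group is open, and $\cF|_{M'}$ is proper.
\end{lemma}

\begin{proof}
The set $M'$ consists of the points whose source fiber in $H$ is compact. Let $x\in M'$. By \eqref{open} there are finitely many standard families with classes in $H$, defined on an open neighborhood $O$ of $x$ and parametrized by a finite disjoint union $K$ of closed balls, such that the open set $\cU=\{[\varphi_u]_y:u\in K^\circ,\ y\in O\}$ contains $s^{-1}(x)$. By continuity, $x$ has a compact neighborhood $C\subset O$ with $[\varphi_u]_y\in\cU$ for all $(u,y)\in K\times C$.

For $y\in C$, the set $\cU\cap s^{-1}(y)$ is then the image of $K\times\{y\}$. It is non-empty, open and compact in the connected Hausdorff space $s^{-1}(y)$, hence all of it. So $s^{-1}(C)$ is the image of $K\times C$, and it is compact. Therefore $M'$ is open and $s$ is proper over $M'$. As $M'$ is saturated, $H|_{M'}$ is the holonomy groupoid of $\cF|_{M'}$.
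\end{proof}

\begin{cor}\label{appl}
Let $\cF$ be a smooth singular foliation.
\begin{enumerate}
\item If $\cF$ is weakly proper, in particular if it is proper, then every leaf is embedded and $\cF$ is linearizable around it.
\item A compact leaf with compact holonomy group has a saturated neighborhood on which $\cF$ is isomorphic to the restriction of $\cF^{\lin}$ to an invariant disc bundle.
\item If $H_x$ is compact, or if $\g_x$ is semisimple of compact type, then there are coordinates $(z,y)$ centered at $x$ in which $\cF$ is generated by the $\partial_{z^i}$ and by a Lie algebra of skew-symmetric linear vector fields in $y$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) In the proof of Theorem \ref{main}, $\hat f$ vanishes on the leaf through $x$. This leaf therefore meets $O$ exactly in $V'\times\{0\}$. So the leaves are embedded, and Theorems \ref{main} and \ref{lin} apply.

(2) Apply the same two theorems on $M'$. The $X^{\lin}$ are tangent to the compact sphere bundles in $N$, so thin tubes around the leaf are saturated.

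(3) Proposition \ref{av} gives a metric compatible with $\cF_S$ near $0$. In the first case we take $G=H_x$. In the second case we replace $(M,\cF)$ by $(S,\cF_S)$, which has the same isotropy Lie algebra. Its holonomy group at $0$ is a whole source fiber, hence connected, hence compact by Weyl's theorem, and we take it as $G$. Now apply Theorem \ref{lin} to the leaf $\{0\}$ of $\cF_S$.
\end{proof}

\noindent We return to the existence question for Killing Lie algebroids.

\begin{theorem}\label{iff}
Let $A$ be a Lie algebroid whose foliation $\cF$ has only compact leaves.
\begin{enumerate}
\item $A$ admits the structure of a Killing Lie algebroid if and only if $\cF$ is linearizable around every leaf and all linear holonomy groups are relatively compact.
\item The following are equivalent:
\begin{enumerate}
\item all holonomy groups are compact;
\item $\cF$ is proper;
\item $A$ admits the structure of a Killing Lie algebroid and all linear holonomy groups are closed.
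\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Necessity follows from Lemma \ref{conn} and Theorem \ref{lin}. Conversely, let $L$ be a leaf and $x\in L$. Choose an inner product on $N_x$ invariant under the linear holonomy group. Transporting it by flows gives a well-defined smooth fiber metric on $N$, preserved by all $X^{\lin}$. Its inverse is a vertical section $\gamma^v$ of $S^2TN$ with $\cL_{X^{\lin}}\gamma^v=0$.

Patch the local tensors $\sum_aX_a^{\lin}\otimes X_a^{\lin}$ by a partition of unity. The result $\gamma^h$ is a non-negative section of the sheaf $\cJ$ of $\cF^{\lin}$. So $\gamma^v+\gamma^h$ is compatible, and it is positive definite because the $X_a^{\lin}$ project onto $TL$. Since $L$ is compact, the invariant function $\xi\mapsto\beta(|\xi|^2/\epsilon)$ has compact support in the domain of the linearization for small $\epsilon$. Transfer both objects to $M$ and apply Lemmas \ref{glue} and \ref{conn}.

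(2) Lemma \ref{reeb} shows that (a) implies (b). Theorem \ref{main} shows that (b) implies (c), the linear holonomy groups being continuous images of compact groups.

Assume (c). By Theorem \ref{lin} the linear holonomy group at $x$ is compact, and we may identify $\cF$ with $\cF^{\lin}$ near the leaf through $x$. By \eqref{open} and the connectedness of $s^{-1}(x)$, every element of $H_x$ is represented by a composition $\Phi$ of flows of vector fields $X^{\lin}$. Such a $\Phi$ maps the slice $N_x$ linearly to itself. By Lemma \ref{slice}, its class is trivial if this linear map is. Thus $H_x\to GL(N_x)$ is a continuous injective homomorphism from a second countable Lie group onto a compact group. By the open mapping theorem, $H_x$ is compact.
\end{proof}

\section*{Appendix A: Examples and counterexamples}

\noindent The first example separates the hypothesis of Theorem \ref{main} from that of \cite[Theorem 1]{KS}, even when the latter is combined with Lemma \ref{conn}.

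\begin{example}\label{S8}
Let $M=S^8\subset\R^8\times\R$. Write $\mathfrak{so}(8)=\mathfrak k\oplus\mathfrak m$ with $\mathfrak k=\mathfrak{su}(4)$ and $\mathfrak m=\mathfrak k^\perp$. Let $\varepsilon$ be a smooth function of the height, equal to $1$ near the north pole and to $0$ near the south pole. On $A=M\times\mathfrak{so}(8)$ define
\[
\rho(\xi+\eta)=\xi_M+\varepsilon\,\eta_M\,,\qquad[\eta,\eta']_A=\varepsilon^2[\eta,\eta']_{\mathfrak k}+\varepsilon\,[\eta,\eta']_{\mathfrak m}
\]
for constant sections $\xi\in\mathfrak k$ and $\eta,\eta'\in\mathfrak m$, and leave brackets with elements of $\mathfrak k$ unchanged. Here $\xi\mapsto\xi_M$ is the infinitesimal action. For each value of $\varepsilon$ these formulas define a Lie algebra action; this is the In\"on\"u--Wigner contraction. Since the anchor annihilates $\varepsilon$, they define a Lie algebroid.

Away from the south pole $\cF$ is the foliation of the $SO(8)$-action, and away from the north pole it is that of the $SU(4)$-action. So all leaves and holonomy groups are compact, and $\cF$ is proper by Lemma \ref{reeb}.

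\emph{No proper Lie groupoid induces $\cF$.} Such a groupoid $\cG$ would be compact, so its source map would be a fiber bundle. Trivialize it over a meridian $c\colon[-1,1]\to S^8$ from the south to the north pole, and let $[-1,1]\times Y$ be the component containing the units. At the two ends, $Y$ is identified with the identity components $G_\pm$ of the isotropy groups of the poles. Their normal representations $\lambda_\pm$ have the images $SO(8)$ and $SU(4)$, respectively, because the Lie algebras of these images consist of the linear parts of $\cF$.

Let $t'\colon[-1,1]\times Y\to\R^8$ be the first component of the target map. It vanishes exactly at the two ends, where $\partial_\tau t'(\pm1,\cdot)=\lambda_\pm(\cdot)\,\dot c(\pm1)\neq0$. Hence $t'/|t'|$ extends to a homotopy between orbit maps $G_-\to S^7$ and $G_+\to S^7$. These two maps thus have the same image in $\pi_7(S^7)$.

As $G_+$ is compact, the covering $Spin(8)\to SO(8)$ lifts to $G_+$. Since $S^7$ is parallelizable, $\pi_7(G_+)\to\pi_7(S^7)$ is onto. But the orbit map of $G_-$ factors through $SU(4)$, and $\pi_7(SU(4))\to\pi_7(S^7)$ has cokernel $\pi_6(SU(3))=\mathbb Z/6$, because $\pi_6(SU(4))=0$. This is a contradiction.
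\end{example}

\noindent It was asked in \cite{KS} whether every Lie algebroid with a Riemannian foliation is a Killing Lie algebroid. A counterexample with a degenerate generator is given in \cite{NS1}. The next example shows that there are also purely global obstructions, which no change of the metric removes.

\begin{example}
Let $M=S^4\times T^2$, with $S^4\subset\mathbb C^2\times\R$ and angles $(\alpha,\theta)$ on $T^2$. Let $Y$ generate the scalar action of $U(1)$ on $\mathbb C^2$. Let $A$ be the action algebroid of $\mathfrak{su}(2)\oplus\R$, where $\R$ acts by $\partial_\alpha+\sin\theta\;Y$. Its leaves are the orbits of the isometric action of $SU(2)\times S^1$, with $S^1$ generated by $\partial_\alpha$. Over any $\alpha$-interval, multiplication by $e^{-i\alpha\sin\theta}$ even identifies the two modules. So Eq.~\eqref{killing} is solvable near every point.

It has no global solution. Let $L_\theta$ be the leaf $\{\text{north pole}\}\times S^1\times\{\theta\}$. The linear model along $L_0$ is given by an action of the compact group $SU(2)\times S^1$, so all its linear holonomy groups are compact. But the linear holonomy group of $L_\theta$ is generated by $SU(2)$ and $e^{2\pi i\sin\theta}$, and it is not compact when $\sin\theta$ is irrational. Thus $\cF$ is not linearizable around $L_0$, and Theorem \ref{lin} excludes a compatible metric.

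If $\sin\theta$ is replaced by an irrational constant, the action becomes isometric. We then obtain a Killing Lie algebroid with compact leaves whose foliation is not proper. So the closedness condition in Theorem \ref{iff}(2) cannot be dropped.
\end{example}

\begin{example}
Nahari and Strobl asked whether the leaves of a singular foliation which is Riemannian in the sense of Molino are always the leaves of some module compatible with the metric \cite{NS1,NS2}. They showed that the octonionic Hopf decomposition of $\R^{16}$ is a counterexample among real analytic modules, and that no non-zero linear vector field is tangent to its leaves \cite{NS2}.

Let $\cF$ be any \emph{smooth} singular foliation with these leaves. Homotheties permute the leaves, so the linear part $\lim_{\tau\to0}\tau^{-1}X(\tau y)$ of each $X\in\cF$ is tangent to them, and hence zero. If $\cF$ had a compatible metric, Theorem \ref{lin} would force $\cF$ to vanish near the origin, whereas the leaves there are $7$-spheres. The answer is therefore negative in the smooth category as well, for every choice of the metric.
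\end{example}

\end{document}
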